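\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MF}{\mathcal{MF}_2}
\newcommand{\Xt}{\widetilde{X}}

\title[Spiralling foliations and invariance of domain]{Quadratic differentials with complex residues, spiralling foliations and invariance of domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Wolf proved that a measured foliation with centers on a compact Riemann surface is induced by a unique quadratic differential with double poles and prescribed compatible complex residues. We give a short proof of this theorem. Once the residues are fixed, the differentials and the compatible foliations form Euclidean spaces of the same dimension. We show directly that the map between them is injective, continuous and proper, so it is a homeomorphism. The argument needs no energy estimates and no existence theory for harmonic maps. The theorems of Hubbard--Masur and of Strebel are not used, and are recovered as special cases.
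\end{abstract}

\maketitle

\section{Introduction}

The horizontal trajectories of a holomorphic quadratic differential form a measured foliation. Hubbard and Masur (\cite{HM}) showed that on a closed Riemann surface every measured foliation arises, up to equivalence, from exactly one such differential. Gupta and Wolf (\cite{GW}) extended this to differentials with poles of order two, and the aim of this article is to give a short proof of their theorem.

Near a double pole the leaves are circles, rays or spirals. Foliations with this behaviour at a finite set $P\subset\Sigma$ are said to have \emph{centers} at $P$, and their equivalence classes form a space $\MF=\MF(\Sigma,P)$ (see \S3). The local picture is governed by one complex number.

\begin{defn}[Residue]
If $q=\left(a^2z^{-2}+O(z^{-1})\right)dz^2$ with $a\neq0$, in a coordinate $z$ vanishing at $p$, then $a$ is the \emph{residue} of $q$ at $p$. Its sign is fixed by requiring that $\Re a>0$, or that $\Re a=0$ and $\Im a>0$. It does not depend on $z$.
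\end{defn}

The transverse measure around the pole is $2\pi\Re a$, so the foliation dictates the real part of the residue. The imaginary part may be prescribed:

\begin{thm}[Gupta--Wolf]\label{main}
Let $P=\{p_1,\dots,p_n\}$ be a set of $n$ points on a closed Riemann surface $\Sigma$ of genus $g$, where $2g-2+n>0$. Let $F\in\MF(\Sigma,P)$ have transverse measure $\tau_j\geq 0$ around $p_j$. Given positive numbers $c_1,\dots,c_n$, put
\[
a_j=\begin{cases} i\,c_j & \text{if } \tau_j=0,\\[2pt] \dfrac{\tau_j}{2\pi}+i\ln c_j & \text{if } \tau_j>0.\end{cases}
\]
Then exactly one quadratic differential is holomorphic on $\Sigma\setminus P$, has a double pole of residue $a_j$ at each $p_j$, and has horizontal foliation equivalent to $F$.
\end{thm}

\textit{Remarks.} (i) Let $Q(a)$ be the space of differentials with these poles and residues, and $\MF(\tau)$ the space of foliations with these measures around the centers. We shall prove the slightly stronger statement that the horizontal foliation map
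\[
\Phi:Q(a)\to\MF(\tau)
\]
is a homeomorphism.

(ii) When $F$ consists of punctured disks of closed leaves glued along a graph, this is Strebel's theorem (Theorem 23.5 of \cite{Str}). When $n=0$ it is the Hubbard--Masur theorem. We assume $n\geq1$ until the final remark, which covers $n=0$.

\medskip

The proof in \cite{GW} exhausts $\Sigma\setminus P$ by compact subsurfaces and applies the Hubbard--Masur theorem to their doubles. This gives harmonic maps to an $\R$-tree whose energies tend to infinity. Most of the work goes into controlling where these maps twist, bounding their energy on compact sets, extracting a limit, and identifying its poles, residues and foliation. The sequel \cite{GW2} treats poles of higher order, again by harmonic maps of infinite energy.

Here all of those steps are dropped. We stay inside the finite-dimensional space $Q(a)$, where the residues are correct from the outset, and deduce existence from uniqueness by invariance of domain. This requires continuity and properness of $\Phi$, and fixing the residues makes the poles harmless for both. If $q_k\to q$ in $Q(a)$, then $q_k/q\to1$ uniformly near the poles. If $q_k\to\infty$, then the double poles disappear after rescaling. The one substantial result that we quote is purely topological: Thurston's classification of measured foliations (Theorem \ref{thurston}). Its first half is also needed in the last step of \cite{GW}.

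The method of continuity is classical in this subject. It goes back to Teichm\"uller's existence theorem, and for closed surfaces arguments of this kind appear in \cite{HM} and \cite{Ker}. For the continuity of intersection numbers in the integrable case, see \cite{MS} and \S24 of \cite{Str}; we obtain it from a logarithmic cutoff at the zeros. The idea of the uniqueness proof, that the distance between two collapsing maps is bounded and subharmonic, is taken from \cite{Wolf} and \S5.1 of \cite{GW}. We carry it out in full from an explicit local formula for that distance, which also removes the need for an analysis at the singularities.

\section{Preliminaries}

Throughout, $X=\Sigma\setminus P$, and $\Xt$ is its universal cover, with deck group $\Gamma$. Paths are piecewise $C^1$.

\subsection{Quadratic differentials with given residues}

Let $K$ be the canonical bundle of $\Sigma$, and fix a norm on $V=H^0(\Sigma,K^2(2P))$. Thus $Q(a)\subset V$ consists of the differentials with leading coefficient $a_j^2\neq 0$ at each $p_j$.

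\begin{lem}\label{dim}
$Q(a)$ is a non-empty affine space of real dimension $6g-6+2n$.
\end{lem}

\begin{proof}
The bundles $K^2(P)$ and $K^2(2P)$ have degree greater than $2g-2$. By Riemann--Roch, their spaces of sections have complex dimensions $3g-3+n$ and $3g-3+2n$. The first space is the kernel of the map $V\to\C^n$ that records the coefficients of $z^{-2}$. Hence this map is onto, and $Q(a)$ is one of its fibers.
\end{proof}

Away from its zeros and poles, a non-zero $q\in V$ is locally $dw^2$. We write $y=\Im w$; note that $q=-4(\partial y)^2$. The \emph{flat metric} is $|dw|=|\sqrt q|$. The \emph{horizontal foliation} $\mathcal F(q)$ has the level curves of $y$ as leaves, and gives a path $c$ the measure
\[
m_q(c)=\int_c|\Im\sqrt q|.
\]
A \emph{transversal} is a $C^1$ curve in $X$ that avoids the zeros and along which $dy\neq0$. For a fixed compact curve $c$ in $X$, the number $m_q(c)$ is continuous in $q$, and being a transversal is an open condition on $q$.

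\subsection{Structure at a pole}\label{pole}

Let $q\in Q(a)$, and let $z$ be any coordinate vanishing at $p_j$. A primitive of $\sqrt q$ has the form $w=a_j\log z+\psi(z)$ with $\psi$ holomorphic. So $w=a_j\log\zeta$ in the coordinate $\zeta=ze^{\psi/a_j}$, and a small punctured disk $0<|\zeta|<r$ is a half-infinite Euclidean cylinder. In particular the flat metric on $X$ is complete.

Each component $H\subset\Xt$ of the preimage of this cylinder is identified by $w$ with a Euclidean half-plane. If $\gamma_H\in\Gamma$ is the generator of its stabilizer that adds $2\pi i$ to $\log z$, then on $H$
\begin{equation}\label{end}
y=\Im(a_j\log z)+O(1),\qquad y\circ\gamma_H=y+\tau_j,
\end{equation}
where $\tau_j=2\pi\Re a_j$. If $\tau_j=0$, the leaves are the circles $|\zeta|=\text{const}$, and $y\to-\infty$ at the pole. If $\tau_j>0$, they are rays or spirals, and an isotopy rotating each circle makes them rays.

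\subsection{Leaf spaces and $\R$-trees}

Let $F$ be a measured foliation on $X$. For $x,x'\in\Xt$, let $d_F(x,x')$ be the infimum of the transverse measures of paths from $x$ to $x'$. Identifying points at distance zero gives the \emph{leaf space} $T_F$, a metric space on which $\Gamma$ acts by isometries, and the equivariant \emph{collapsing map} $u_F:\Xt\to T_F$. For $\gamma\in\Gamma$, the \emph{intersection number}
\[
I(F,\gamma)=\inf_x d_F(x,\gamma x)
\]
is the infimum of the measures of closed curves in the free homotopy class of $\gamma$. When $F=\mathcal F(q)$ we write $d_q$, $T_q$, $u_q$ and $I(q,\gamma)$.

We recall some elementary facts about $\R$-trees (see \cite{Chi}). A geodesic metric space is an $\R$-tree if and only if, for any four points, the two largest of the sums $d_{12}+d_{34}$, $d_{13}+d_{24}$, $d_{14}+d_{23}$ of their mutual distances are equal. In an $\R$-tree, local geodesics are geodesics. An isometry $\gamma$ acts as a non-trivial translation on at most one line, its \emph{axis}, and for every point $x$,
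\begin{equation}\label{length}
\inf_{x'} d(x',\gamma x')=\max\{0,\ d(x,\gamma^2x)-d(x,\gamma x)\}.
\end{equation}

The next lemma is standard (compare \S24 of \cite{Str}); we include a proof since $X$ has infinite area.

\begin{lem}\label{tree}
Let $q\in Q(a)$.
\begin{itemize}
\item[(a)] The flat geodesic $c$ from $x$ to $x'$ in $\Xt$ satisfies $m_q(c)=d_q(x,x')$.
\item[(b)] On a small flat disk about a point where $q\neq0$, and on each half-plane $H$, we have $u_q=\sigma\circ y$, where $\sigma$ is an isometric embedding of an interval in $T_q$.
\item[(c)] $T_q$ is an $\R$-tree.
\item[(d)] A closed transversal $c$ in the class of $\gamma$ satisfies $m_q(c)=I(q,\gamma)$.
\end{itemize}
\end{lem}

\begin{proof}
The flat metric on the plane $\Xt$ is complete, and its cone angles exceed $2\pi$. By the Cartan--Hadamard theorem (Chapter II.4 of \cite{BH}), any two points are joined by a unique local geodesic, and it is length-minimizing.

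Call a leaf in $\Xt$ \emph{regular} if it does not run into a zero; all but countably many leaves are regular. A regular leaf $L$ is a complete geodesic, so it is properly embedded and has two sides. A geodesic segment not contained in $L$ meets it at most once, and transversely. In particular $y$ parametrizes the regular leaves through a short vertical segment injectively, and $|dy|$ defines a measure $\mu$ on the set of regular leaves. Computing the variation of $y$ along a path $c$ by counting preimages, we get
\[
m_q(c)=\int \#c^{-1}(L)\,d\mu(L).
\]
Every path from $x$ to $x'$ meets each regular leaf that separates these points. The geodesic meets each of those once, and meets no other regular leaf except the ones through $x$ and $x'$. This proves (a), and shows that
\[
d_q(x,x')=\mu\{L: L\text{ separates } x\text{ from }x'\}.
\]
In the domains of (b) straight segments are geodesics, so there $d_q(x,x')=|y(x)-y(x')|$. This proves (b).

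By (a), $T_q$ is a geodesic space. Given four points of $\Xt$, a leaf that separates one of them from the other three contributes equally to the three sums above. A leaf that splits them into two pairs contributes nothing to the sum for that pairing, and equally to the other two. Distinct leaves are disjoint, so at most one of the three pairings occurs in this way. This proves (c).

By (b), $u_q$ maps a lifted transversal, parametrized by its measure, to a local geodesic, which is a geodesic by (c). So in (d) we have $d_q(x,\gamma^k x)=k\,m_q(c)$ for $k=1,2$ and $x$ on the appropriate lift of $c$. Now apply \eqref{length}.
\end{proof}

\section{Foliations with centers}\label{centers}

\begin{defn}
A \emph{measured foliation with centers at $P$} is a measured foliation on $X$ with finitely many singularities, each with at least three prongs, that has the following form near each $p_j$. In some topological coordinate $\zeta$ vanishing at $p_j$, it is given by a positive multiple of either $|\Im(d\zeta/\zeta)|$ (a \emph{radial center}) or $|\Re(d\zeta/\zeta)|$ (a \emph{closed center}). The measure of the circles $|\zeta|=\text{const}$ is denoted by $\tau_j$.

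The set of such foliations, up to isotopy of $X$ and Whitehead moves, is $\MF$. The subset with given $\tau=(\tau_1,\dots,\tau_n)$ is $\MF(\tau)$.
\end{defn}

This is the space introduced in \S3 of \cite{GW}. By \S\ref{pole}, $q\mapsto\mathcal F(q)$ defines a map $\Phi:Q(a)\to\MF(\tau)$.

\medskip

\textit{Remark.} An isotopy, or a Whitehead move collapsing a leaf segment between two singularities, is effected by a map $X\to X$ homotopic to the identity. Its equivariant lift preserves the pseudo-distances $d_F$. Equivalent foliations therefore have equivariantly isometric leaf spaces. The map is a homeomorphism near the punctures, so at a closed center this isometry matches the lifts of the closed leaves near $p_j$ for the two foliations, preserving their stabilizers.

\medskip

Let $\mathcal S$ be the set of classes of homotopically non-trivial simple closed curves in $X$, including the loops around the punctures.

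\begin{thm}[Thurston]\label{thurston}
The map $F\mapsto (I(F,\gamma))_{\gamma\in\mathcal S}$ from $\MF$ to $\R^{\mathcal S}$ is injective. In the topology induced from the product topology, $\MF(\tau)$ is homeomorphic to $\R^{6g-6+2n}$ for every $\tau\in[0,\infty)^n$.
\end{thm}

This is the classification of Expos\'e 6 of \cite{FLP}, for the compact surface $S$ obtained by removing an open disk around each $p_j$. For surfaces with boundary it is usually stated for the space $\mathcal{ML}(S)$ of measured laminations whose leaves may end on $\partial S$ but are not parallel to it; see \cite{Hat}. In that form, intersection numbers embed $\mathcal{ML}(S)$ in $\R^{\mathcal S}$ (see also \S1 of \cite{Luo}), and the Dehn--Thurston coordinates are a homeomorphism
\[
\mathcal{ML}(S)\cong(\R^2)^{3g-3+n}\times[0,\infty)^n .
\]
Each plane records the measure and twist at an interior pants curve, and the last factor records $\tau$. (See also Proposition 3.9 of \cite{ALPS}, where the last coordinates are allowed to be negative in order to record weighted boundary curves.)

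The translation between $\MF$ and $\mathcal{ML}(S)$ is the usual one, and preserves intersection numbers. Given a foliation, truncate each radial center along a transverse circle, discard the maximal punctured disk of closed leaves at each closed center, and split the rest open along the singular leaves. Given a lamination, collapse its complementary regions onto spines and attach the centers. Different spines give foliations that differ by Whitehead moves.

\section{Proof of Theorem \ref{main}}

We show that $\Phi$ is injective in \S\ref{uniq}, and deduce that it is surjective in \S\ref{exist}.

\subsection{Uniqueness}\label{uniq}

\begin{prop}\label{inj}
If $q_1,q_2\in Q(a)$ have equivalent horizontal foliations, then $q_1=q_2$.
\end{prop}

\begin{proof}
Identify both leaf spaces with one tree $T$, as in the Remark of \S\ref{centers}, and let $u_1,u_2:\Xt\to T$ be the collapsing maps. The function
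\[
D=d_T(u_1,u_2)
\]
is continuous and $\Gamma$-invariant, so it descends to $X$. On the domains of Lemma \ref{tree}(b) we write $u_\nu=\sigma_\nu\circ y_\nu$ for $\nu=1,2$.

\smallskip
\emph{$D$ is bounded.} Take half-planes $H_1$ and $H_2$ over $p_j$, for $q_1$ and $q_2$ respectively, with the same stabilizer $\langle\gamma_H\rangle$. If $\tau_j>0$, then by \eqref{end} each $\sigma_\nu$ is defined on $\R$ and satisfies $\gamma_H\sigma_\nu(t)=\sigma_\nu(t+\tau_j)$. So both parametrize the axis of $\gamma_H$ in the same direction, and $\sigma_1(t)=\sigma_2(t+b)$ for a constant $b$. If $\tau_j=0$, the same identity holds for $t$ near $-\infty$, since there both maps parametrize the lifts of the closed leaves around $p_j$ by transverse measure. In either case $D=|y_1+b-y_2|$ near $p_j$. This is bounded by \eqref{end}, because the residues agree.

\smallskip
\emph{$D$ is subharmonic away from the zeros of $q_1q_2$.} We check the sub-mean-value inequality on small circles about a point $x_0$ that is not such a zero. It is trivial if $D(x_0)=0$. Otherwise let $o$ be the midpoint between $u_1(x_0)$ and $u_2(x_0)$. For $x$ near $x_0$, the point $o$ still separates $u_1(x)$ from $u_2(x)$, so $D=d_T(u_1,o)+d_T(u_2,o)$. In a tree, the distance from $o$ to the point $\sigma_\nu(t)$ of a segment is $|t-t_\nu|$ plus a constant, where $\sigma_\nu(t_\nu)$ is the point of the segment nearest to $o$. Hence near $x_0$
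\begin{equation}\label{local}
D=|y_1-t_1|+|y_2-t_2|+\text{const},
\end{equation}
which is subharmonic since $y_1$ and $y_2$ are harmonic.

\smallskip
A bounded subharmonic function on a closed surface minus a finite set extends subharmonically across that set, so $D$ is constant by the maximum principle. If $D>0$, then \eqref{local} shows that $|y_1-t_1|+|y_2-t_2|$ is constant near $x_0$. If $D=0$, then $u_1=u_2$, so $|y_1-y_1(x_0)|=|y_2-y_2(x_0)|$ near $x_0$. In both cases $dy_1=\pm dy_2$ on some open set. Since $q_\nu=-4(\partial y_\nu)^2$, we get $q_1=q_2$ there, and hence everywhere.
\end{proof}

\subsection{Existence}\label{exist}

The argument has three steps.

\begin{itemize}
\item \textit{Step 1.} Intersection numbers depend continuously on $q\in Q(a)$.
\item \textit{Step 2.} Along an unbounded sequence in $Q(a)$, the intersection number with some simple closed curve is unbounded.
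\item \textit{Step 3.} The image of $\Phi$ is therefore both open and closed.
\end{itemize}

\subsubsection{Step 1: Continuity}

Nearby differentials in $Q(a)$ have ratio close to $1$ except near the zeros. We deal with the zeros by a map that crushes a neighborhood of each, and increases the measure of a path by at most a small multiple of its length.

\begin{lem}\label{cont}
If $q_k\to q$ in $Q(a)$, then $I(q_k,\gamma)\to I(q,\gamma)$ for every $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
By \eqref{length}, it suffices to show that $d_{q_k}(x,x')\to d_q(x,x')$ whenever $x,x'\in\Xt$ are not zeros of $q$. Since $m_{q_k}(c)\to m_q(c)$ for each fixed path $c$, we have $\limsup d_{q_k}(x,x')\leq d_q(x,x')$.

For the other inequality, fix $0<\epsilon<1$. Around the zeros of $q$ choose disjoint coordinate disks $|z|<r$ in $X$, missing the projections of $x$ and $x'$, in which $q=dw^2$ with $w=z^s$. Here $2s-2$ is the order of the zero. Choose a smooth function $\rho:[0,r]\to[0,1]$ that equals $0$ near $0$, equals $1$ near $r$, and satisfies $|t\rho'(t)|\leq\epsilon$. This is possible because $\int_0^r dt/t=\infty$.

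Define $f:X\to X$ by $f(z)=\rho(|z|)z$ in these disks, and as the identity elsewhere. In a disk $w\circ f=\rho^sw$, so
\[
d(w\circ f)=\rho^s\,dw+s\rho^{s-1}\rho'\,w\,d|z|.
\]
The last term has modulus at most $\epsilon s|w||dz|/|z|=\epsilon|dw|$, and $\rho^s$ is a real number in $[0,1]$. Therefore, on all of $X$,
\[
f^*|\Im\sqrt q|\leq|\Im\sqrt q|+\epsilon|\sqrt q|.
\]
Moreover, the left side vanishes on an open neighborhood $W$ of the zeros.

As a section of $K^2(2P)$, the differential $q$ vanishes nowhere on the compact set $\Sigma\setminus W$. So $q_k/q\to1$ uniformly on this set. For large $k$ and suitable signs we then have $|\sqrt q-\sqrt{q_k}|\leq\epsilon|\sqrt{q_k}|$ on $X\setminus W$, and consequently
\begin{equation}\label{cutoff}
f^*|\Im\sqrt q|\leq|\Im\sqrt{q_k}|+3\epsilon|\sqrt{q_k}|\qquad\text{on all of }X.
\end{equation}
The map $f$ has a lift to $\Xt$ that is the identity outside the lifted disks, and so fixes $x$ and $x'$. Integrate \eqref{cutoff} along the $q_k$-geodesic from $x$ to $x'$, whose $q_k$-length we call $\ell_k$. By Lemma \ref{tree}(a),
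\[
d_q(x,x')\leq d_{q_k}(x,x')+3\epsilon\,\ell_k .
\]
The numbers $\ell_k$ do not depend on $\epsilon$. They are bounded, being at most the $q_k$-lengths of one fixed path. Let $k\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsubsection{Step 2: Properness}

\begin{lem}\label{proper}
If $(q_k)$ is an unbounded sequence in $Q(a)$, then $I(q_k,\gamma)$ is unbounded for some $\gamma\in\mathcal S$.
\end{lem}

\begin{proof}
Pass to a subsequence such that $\|q_k\|\to\infty$ and $q_k/\|q_k\|$ converges to some $\phi\neq0$ in $V$. Since $a_j^2/\|q_k\|\to0$, the limit $\phi$ has at most simple poles.

A standard recurrence argument gives a simple closed transversal for $\phi$. Let $Z$ consist of $P$ and the zeros of $\phi$. Each point of $Z$ has a neighborhood that is a flat cone of finite angle. Finitely many vertical trajectories end at the apex, and every other one that enters the cone leaves it again. So some vertical trajectory, possibly periodic, continues forever in $\Sigma\setminus Z$ and accumulates at a point of $\Sigma\setminus Z$. It crosses a small flat rectangle about that point infinitely often, hence twice in the same direction. Follow it from the end of the earlier of these two crossings to the start of the later one, and close up by a straight segment across the rectangle. Rounding the two corners gives a closed transversal.

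Perturb this curve so that its self-intersections are finitely many transverse double points. At each of them two branches lie above the horizontal leaf and two below it. Remove the crossing by joining each upper branch to the adjacent lower one. The result is a union of simple closed transversals; let $c$ be one of them and $\gamma$ its class.

For large $k$, the curve $c$ is a transversal for $q_k/\|q_k\|$, and hence for $q_k$. By Lemma \ref{tree}(d),
\[
I(q_k,\gamma)=m_{q_k}(c)=\|q_k\|^{1/2}\bigl(m_\phi(c)+o(1)\bigr)\longrightarrow\infty .
\]
In particular $\gamma$ is non-trivial, so it belongs to $\mathcal S$.
\end{proof}

\subsubsection{Step 3: Invariance of domain}

By Lemma \ref{dim} and Theorem \ref{thurston}, both $Q(a)$ and $\MF(\tau)$ are homeomorphic to $\R^{6g-6+2n}$. (For a thrice-punctured sphere both are single points.) The map $\Phi$ is injective by Proposition \ref{inj} and continuous by Lemma \ref{cont}. Brouwer's invariance of domain says that a continuous injection $\R^N\to\R^N$ is open, so $\Phi$ is an open map.

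Its image is also closed. Indeed, if $\Phi(q_k)\to F$, then $(q_k)$ is bounded by Lemma \ref{proper}. A subsequence converges to some $q\in Q(a)$, and $\Phi(q)=F$ by continuity.

Since $\MF(\tau)$ is connected and $Q(a)$ is non-empty, $\Phi$ is onto. Thus $\Phi$ is a homeomorphism, which proves Theorem \ref{main}. \qed

\medskip

\textit{Remark.} If $n=0$, then $Q(a)=H^0(\Sigma,K^2)$ contains the zero differential. We send it to the empty foliation, whose intersection numbers vanish and which is included in Theorem \ref{thurston} for a closed surface. Continuity at $0$ follows from $m_{q_k}(c)\to0$ for each closed curve $c$. No other differential has the same image, since each has a closed transversal as in Step 2. The rest of the proof is unchanged, and gives the Hubbard--Masur theorem.

\end{document}
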